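\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\title{The optimal tradeoff between delay, memory, and messaging\\ in distributed service systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ exponential servers at load $\lambda<1$, fed through a dispatcher that can store about $c$ server identities and exchanges $\theta$ messages per job on average. For $\theta>1$, Gamarnik, Tsitsiklis, and Zubeldia gave a pull-based policy whose asymptotic delay is of order $\theta^{-c}$. They also proved that no symmetric policy has zero asymptotic delay. We determine the best tradeoff that symmetric policies can achieve.

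For every $\theta>1$, the number of identities needed for asymptotic delay $\delta$ is
\[
\log_\theta\frac{1}{\max\{\delta,\he\}}+\log^*\frac{\he}{\delta}+O(1),
\qquad \he=\frac{1-\lambda}{\log(e/(1-\lambda))},
\]
uniformly as $\lambda\uparrow1$ and $\delta\downarrow0$. Thus the optimal delay first decays geometrically in $c$, and then as the inverse of a tower of exponentials. For fixed $c$ and $\lambda$, the number of messages per job needed is $2\log^{(c+1)}(1/\delta)/\log(1/\lambda)+O(1)$, where $\log^{(c+1)}$ is the iterated logarithm. As $\lambda\uparrow1$, the optimal waiting probability converges to $1/(1+\theta+\dots+\theta^c)$, which the pull-based policy attains.

Finally, at any fixed load, $\log^*n+O(1)$ identities are necessary and sufficient to implement join-the-shortest-queue exactly with $\theta>1$ messages per job. We also find this threshold throughout the sub-Halfin--Whitt regime.
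\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In the supermarket model, a dispatcher must assign each arriving job at once to one of $n$ parallel queues. To keep jobs from waiting, it has to know where the idle servers are. It can learn this by exchanging messages, or by remembering what earlier messages said. This paper determines how much of each resource is needed for a given delay.

The standard policies make very different choices. Join-the-shortest-queue (JSQ) has optimal delay \cite{winston}, but its direct implementation takes $2n$ messages per job. The power-of-$d$-choices policy \cite{mitz,vdk} takes $2d$ messages per job, and its delay vanishes only if $d$ grows \cite{mblw}. Join-Idle-Queue \cite{lu,stolyar} has vanishing delay with one message per job, but keeps a list of all idle servers. Other policies combine queries with memory \cite{mps,ad,hvh}, or use clocks to extract information from the absence of messages \cite{bzb}. A survey is given in \cite{survey}.

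Gamarnik, Tsitsiklis, and Zubeldia \cite{gtz18} asked for the tradeoff itself. In their resource constrained pull-based (RCPB) policy, idle servers announce themselves repeatedly, and the dispatcher stores up to $c$ of their identities. With $\theta$ messages per job ($\theta=\alpha/\lambda$ in their notation), the delay converges, as $n\to\infty$, to
\begin{equation}\label{eq:rcpb}
\frac{\lambda F_c(\theta)}{1-\lambda F_c(\theta)},\qquad\text{where}\quad F_c(\theta)=\frac1{1+\theta+\dots+\theta^c}.
\end{equation}
In \cite{gtz20} they proved that every symmetric policy with $O(\log n)$ bits of memory and $O(1)$ messages per job has delay at least some positive constant. These two results separate zero from positive asymptotic delay. They do not say how small the delay can be for given resources, or whether \eqref{eq:rcpb} is close to the best possible.

\subsection{Our contribution}

We answer these questions in the queueing model of \cite{gtz18}, for symmetric policies that may combine server messages, queries, and memory adaptively. We prove the following matching upper and lower bounds.
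\begin{itemize}
\item[a)] For fixed $\theta>1$, we find the memory needed for delay $\delta$ to within an additive constant number of identities, uniformly in the load and in $\delta$ (Theorem \ref{thm:memory}). At a fixed load, the answer is $\log^*(1/\delta)+O(1)$. The RCPB policy needs $\log_\theta(1/\delta)+O(1)$.
\item[b)] For fixed $c$, we find the number of messages per job needed for delay $\delta$ to within an additive constant (Theorem \ref{thm:messages}). Each stored identity replaces this number by a multiple of its logarithm.
\item[c)] We find the exact optimal waiting probability in heavy traffic, for all $c$ and $\theta$ (Theorem \ref{thm:ht}). It is attained by the RCPB policy. Hence the phase transition at $\theta=1$ that was found in \cite{gtz18} is a limit on all symmetric policies.
\item[d)] For finite $n$ and loads up to $1-n^{-a}$, with $a<1/2$, we find the memory needed to implement JSQ exactly with $\theta>1$ messages per job (Theorem \ref{thm:jsq}). At a fixed load it is $(\log^*n+O(1))\log_2n$ bits.
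\end{itemize}

One policy gives all the upper bounds. It keeps a reserve of idle servers, and queries more and more servers as the reserve runs low. Escalating the number of requests after a failure is the idea behind the $\log^*n$-round allocation algorithm of Lenzen and Wattenhofer \cite{lw}. Here there is only one round per job, and the stored identities take the place of the rounds.

The lower bounds start from two observations in \cite{gtz20}: a symmetric policy can single out only about $c$ servers, and a run of unlucky arrivals uses them up. We turn these observations into two steady-state drift inequalities for the number of such servers that are idle. The inequalities price server messages and queries separately, and this is what makes the bounds tight.

\subsection{Outline of the paper}
Section \ref{sec:notation} fixes notation. Section \ref{sec:results} describes the model and the policy, and states the results. Section \ref{sec:upper} analyzes the policy, and Section \ref{sec:lower} develops the lower bounds. Section \ref{sec:proofs} proves the four theorems, and Section \ref{sec:concl} concludes.

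\section{Notation}\label{sec:notation}

Logarithms are natural unless a base is shown. We write $\exp^{(j)}$ and $\log^{(j)}$ for $j$-fold iterates, and
\[
\log^*x=\min\{j\ge0:\ x\le\exp^{(j)}(1)\}.
\]
For a load $\lambda\in(0,1)$, we set
\[
\eps=1-\lambda,\qquad \ell=\log(e/\eps),\qquad \he=\eps/\ell .
\]
For $k\ge0$ and $x\ge0$, let $F_k(x)=1/(1+x+\dots+x^k)$. This function is nonincreasing and convex (Lemma \ref{lem:convex}). We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$, and $\E[X;A]=\E[X\1_A]$. A vector of servers is identified with the set of its entries when convenient. The letter $C$ denotes a positive constant that may change from line to line, and depends only on the parameters that are fixed in the statement being proved.

\section{Model and main results}\label{sec:results}

We define the system and the class of policies in Section \ref{sec:model}, and our policy in Section \ref{sec:policy}. The theorems are stated in Section \ref{sec:main} and discussed in Section \ref{sec:discussion}.

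\subsection{Modeling assumptions}\label{sec:model}

There are $n$ servers, each with an infinite FIFO queue. Jobs arrive as a Poisson process of rate $\lambda n$, and have independent exponential service times of mean $1$. Let $Q_i$ be the number of jobs at server $i$, including the one in service. Let $s_j$ be the fraction of servers with at least $j$ jobs, and let $B=s_1$ and $I=1-s_1$ be the busy and idle fractions.

A \emph{policy} consists of a finite set $\cM$ of memory states and the following rules.
\begin{itemize}
\item[a)] \textbf{Server messages.} A server holding $q$ jobs sends messages at Poisson rate $\nu(q)$. In addition, after a departure that leaves it with $q$ jobs, it sends a message with probability $\beta(q)$. A message from server $i$ changes the memory from $m$ to $g_1(m,i,q)$ or $g_2(m,i,q)$, according to its kind.
\item[b)] \textbf{Queries.} When a job arrives and the memory is $m$, the dispatcher draws a possibly empty vector $V$ of distinct servers from a distribution $f_1(m)$. It learns their queue lengths $Q_V$, at a cost of $2|V|$ messages.
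\item[c)] \textbf{Dispatching.} The job goes to a server $D$ drawn from a distribution $f_2(m,V,Q_V)$. The memory becomes $f_3(m,V,Q_V,D)$.
\end{itemize}
With $M$ denoting the memory state, $(Q,M)$ is a Markov process on a countable space.

\begin{assumption}[Symmetry]\label{ass:sym}
For every permutation $\sigma$ of $[n]$ there is a permutation $\tau$ of $\cM$ such that, for all arguments,
\begin{gather*}
f_1(\tau m)=\sigma f_1(m),\qquad f_2(\tau m,\sigma v,q)=\sigma f_2(m,v,q),\\
f_3(\tau m,\sigma v,q,\sigma i)=\tau f_3(m,v,q,i),\qquad g_j(\tau m,\sigma i,q)=\tau g_j(m,i,q),\quad j=1,2 .
\end{gather*}
In the first line, $\sigma$ acts on distributions by taking images.
\end{assumption}

\begin{definition}
Let $\theta>0$, and let $c\ge0$ be an integer with $c+1\le n/4$. A \emph{$(c,\theta)$-policy} is a symmetric policy with $|\cM|<\binom n{c+1}$, together with an invariant distribution of $(Q,M)$ under which the mean message rate is at most $\theta\lambda n$.
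\end{definition}

Thus $c$ measures memory in units of $\log_2n$ bits. The definition allows any set of at most $c$ identities to be stored, because $\sum_{k\le c}\binom nk<\binom n{c+1}$. For fixed $c$, it allows any use of $c'\log_2n$ bits with $c'<c+1$, once $n$ is large.

Let $P$ be the steady-state probability that a job is sent to a busy server, and let $W$ be the mean time until its service starts. Since $W=\E[Q_D]$, with $Q_D$ observed just before the arrival, we have $P\le W$. Taking infima over all $(c,\theta)$-policies for $n$ servers, define
\[
P^*(\lambda,\theta,c)=\liminf_{n\to\infty}\,\inf P,\qquad W^*(\lambda,\theta,c)=\limsup_{n\to\infty}\,\inf W .
\]
Then $P^*\le W^*$. We prove lower bounds for $P^*$ and upper bounds for $W^*$, so they apply to both criteria.

\begin{remark}\label{rem:scope}
This is the policy framework of \cite{gtz20}, specialized to the Markovian model of \cite{gtz18}. It contains the power-of-$d$-choices policy with or without memory, Join-Idle-Queue, and the RCPB policy. The qualitative theorem of \cite{gtz20} covers a wider setting: general distributions, knowledge of job sizes, and server messages that need not be local or symmetric. We do not claim our sharp bounds in that setting.
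\end{remark}

\subsection{Policy description}\label{sec:policy}

The \emph{escalating policy} has parameters $c\ge0$, $\phi>0$, and integers $d_0,\dots,d_c\ge0$.
\begin{itemize}
\item[a)] \textbf{Memory.} The dispatcher stores a set of at most $c$ identities, called tokens. The \emph{deficit} $Y$ is $c$ minus the number of tokens.
\item[b)] \textbf{Server messages.} Each idle server sends messages at rate $\mu=\phi\lambda/\eps$. The sender is added to the set if there is room.
\item[c)] \textbf{Queries.} On an arrival, the dispatcher queries $d_Y$ uniformly chosen servers that have no token, in random order. If fewer exist, it queries them all.
\item[d)] \textbf{Dispatching.} The job goes to the first idle server among those queried. If there is none, it goes to a uniformly chosen token, which is deleted. If there are no tokens either, it goes to a uniformly chosen server, and we call this assignment \emph{blind}.
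\end{itemize}
This policy is symmetric, and a server with a token is always idle. When all $d_y$ are zero, it is the RCPB policy.

\begin{proposition}[Performance of the escalating policy]\label{prop:policy}
Fix $\lambda$ and the parameters of the policy. Let $\pi$ be the probability vector on $\{0,\dots,c\}$ with
\[
\pi_y\propto\prod_{j<y}\frac{\lambda^{d_j}}{\phi},\qquad\text{and let}\quad \xi^*=\pi_c\lambda^{d_c}.
\]
For every $n$, an invariant distribution exists. As $n\to\infty$, under any choice of invariant distributions, the number of messages per job converges to $\phi+2\sum_y\pi_yd_y$, and
\[
P\to\lambda\xi^*,\qquad W\to\frac{\lambda\xi^*}{1-\lambda\xi^*}.
\]
\end{proposition}
The proof is given in Section \ref{sec:policyproof}.

\subsection{The optimal tradeoff}\label{sec:main}

For $\theta>1$, define
\[
\Psi(\lambda,\delta)=\log_\theta\frac1{\max\{\delta,\he\}}+\log^*\frac{\he}{\delta}.
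\]

\begin{theorem}[Optimal memory]\label{thm:memory}
Fix $\theta>1$ and $\lambda_0\in(0,1)$. There is a constant $C$ such that, for all $\lambda\in[\lambda_0,1)$, $\delta\in(0,1)$, and $c\ge0$:
\begin{itemize}
\item[(i)] if $c\ge\Psi(\lambda,\delta)+C$, then $W^*(\lambda,\theta,c)\le\delta$;
\item[(ii)] if $c\le\Psi(\lambda,\delta)-C$, then $P^*(\lambda,\theta,c)>\delta$.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimal message rate]\label{thm:messages}
Fix $\lambda\in(0,1)$ and $c\ge0$. There is a constant $C$ such that, for all $\theta\ge C$,
\[
\exp^{(c)}\!\big(\lambda^{-\theta/2}/C\big)\le\frac1{W^*(\lambda,\theta,c)}\le\frac1{P^*(\lambda,\theta,c)}\le\exp^{(c)}\!\big(C\lambda^{-\theta/2}\big).
\]
Hence, as $\delta\downarrow0$, the number of messages per job needed for asymptotic delay $\delta$ is
\[
\frac{2\log^{(c+1)}(1/\delta)}{\log(1/\lambda)}+O(1).
\]
\end{theorem}

\begin{theorem}[Exact optimum in heavy traffic]\label{thm:ht}
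For all $\lambda\in(0,1)$, $\theta>0$, and $c\ge0$,
\[
F_c(\theta)-(2+\theta)\sqrt{1-\lambda}\ \le\ P^*(\lambda,\theta,c)\ \le\ \lambda F_c(\theta).
\]
The upper bound is the limiting waiting probability of the RCPB policy.
\end{theorem}

The last theorem concerns finite systems, and lets the load depend on $n$.

\begin{theorem}[The cost of JSQ]\label{thm:jsq}
Fix $\theta>1$, $\lambda_0\in(0,1)$, and $a\in(0,1/2)$. There is a constant $C$ such that the following hold for all $n\ge C$ and $\lambda\in[\lambda_0,1-n^{-a}]$.
\begin{itemize}
\item[(i)] Some $(c,\theta)$-policy with $c\le\log_\theta(1/\he)+\log^*n+C$ sends every job to a shortest queue.
\item[(ii)] Every $(c,\theta)$-policy that sends every job to a shortest queue has $c\ge\log_\theta(1/\he)+\log^*n-C$. So does every $(c,\theta)$-policy with $P\le n^{-1/2}$.
\end{itemize}
\end{theorem}

For a fixed load, the threshold is $\log^*n+O(1)$. For $\lambda=1-n^{-a}$, it is $a\log_\theta n+\log_\theta\log n+\log^*n+O(1)$. The four theorems are proved in Section \ref{sec:proofs}.

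\subsection{Asymptotic delay and phase transitions}\label{sec:discussion}

Table \ref{tab} compares the optimum with the RCPB policy.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Resource needed for delay $\delta$ & RCPB policy & Optimal symmetric policy\\ \hline\hline
Identities, $\delta\ge\he$ & $\log_\theta(1/\delta)$ & $\log_\theta(1/\delta)$\\ \hline
Identities, $\delta<\he$ & $\log_\theta(1/\delta)$ & $\log_\theta(1/\he)+\log^*(\he/\delta)$\\ \hline
Messages per job, fixed $c\ge1$ & $\Theta(\delta^{-1/c})$ & $2\log^{(c+1)}(1/\delta)/\log(1/\lambda)$\\ \hline
\end{tabular}
\caption{Resource requirements, up to additive constants.}\label{tab}
\end{table}

\paragraph{The transition at $\delta=\he$.}
With server messages alone, the deficit reaches $k$ with probability about $\theta^{-k}$. For $k$ of order $\ell$, we can divert about $1/\ell$ messages per job to queries, while changing this probability by only a constant factor. A query finds an idle server with probability $\eps$, so these queries can serve a fraction of about $\eps/\ell=\he$ of the jobs. They are therefore useless at deficits that occur more often than this. At a deficit of probability $p\ll\he$, however, we can afford about $1/(\ell p)$ queries. They all fail with probability about $e^{-\he/p}$, so each further identity adds one level to a tower.

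\paragraph{A numerical example.}
Let $\lambda=0.9$, $\theta=3$, and $c=6$. By \eqref{eq:rcpb}, the RCPB policy has asymptotic delay $8.2\times10^{-4}$. Take instead $\phi=2.5$ and $(d_0,\dots,d_6)=(0,0,0,0,4,20,500)$. By Proposition \ref{prop:policy}, the escalating policy then uses $2.98$ messages per job, and its asymptotic delay is below $10^{-26}$.

\section{Steady-state analysis --- Proof of Proposition \ref{prop:policy}}\label{sec:upper}

We repeatedly use the fact that a bounded function of the state has zero mean drift in steady state. This holds because arrivals, departures, and messages occur at a finite mean rate.

\subsection{The fraction of busy servers}

The first lemma applies to every policy, and will also be used for the lower bounds.

\begin{lemma}\label{lem:busy}
In steady state, $\E[B]=\lambda$ and $\E[s_1-s_2]=\lambda(1-P)$. Moreover:
\begin{itemize}
\item[(i)] $\E[(I-\eps)^+]\le P+2/\sqrt n$.
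\item[(ii)] Suppose that jobs wait only when all servers are busy. If $J\ge1$ is an integer, $\eta\ge1/n$, and $2J\eta\le\eps$, then $\Pp(B\ge\lambda+2J\eta)\le(\eta^2n)^{-J}$.
\end{itemize}
\end{lemma}

\begin{proof}
Balancing the crossings of each level by the total number of jobs, and summing over levels, gives $\E[B]=\lambda$. Let $\omega$ be the probability that an arriving job waits, given the state. Then $B$ increases by $1/n$ at rate $\lambda n(1-\omega)$, and decreases by $1/n$ at rate $n(s_1-s_2)$. This gives the second identity, and hence $\E[s_2]=\lambda\E[\omega]$.

For $z\ge\lambda$ and $\eta>0$, let $\psi(x)=\min\{1,(x-z)^+/\eta\}$. Consider the drift of an antiderivative of $\psi$, evaluated at $B$. Its first-order part is $\psi(B)(\lambda-\lambda\omega-B+s_2)$. The remainder is at most $1/(\eta n)$, and vanishes when $B<z-1/n$. Since $\E[\psi(B)s_2]\le\lambda\E[\omega]$, we obtain
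\begin{equation}\label{eq:psi}
\E[\psi(B)(B-\lambda)]\le\E[(1-\psi(B))\,\omega]+\frac{\Pp(B\ge z-1/n)}{\eta n}.
\end{equation}
For (i), take $z=\lambda$ and $\eta=n^{-1/2}$. The left side is at least $\E[(B-\lambda)^+]-\eta$, and $\E[(B-\lambda)^+]=\E[(I-\eps)^+]$ because $\E[B]=\lambda$.

For (ii), take $z=\lambda+(2j-1)\eta$, with $1\le j\le J$. Then $\psi(1)=1$, so the first term on the right of \eqref{eq:psi} vanishes. Hence
\[
\Pp(B\ge\lambda+2j\eta)\le\frac{\Pp(B\ge\lambda+2(j-1)\eta)}{\eta^2n},
\]
and (ii) follows by induction.
\end{proof}

\subsection{Convergence of the invariant distributions}\label{sec:policyproof}

The limiting drift below has the form of the fluid model in \cite{gtz18}, and the deficit is averaged out as in \cite{hk}. We work directly in steady state.

\begin{proof}[Proof of Proposition \ref{prop:policy}]
\emph{Stability and tails.} Given the state, the mean length of the queue that a job joins is at most the average queue length. So the drift of $\sum_iQ_i^2$ is at most $2n-2\eps\sum_iQ_i$, and an invariant distribution exists by the Foster--Lyapunov criterion.

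Let $\xi_n$ be the probability of a blind assignment, given the state. For $j\ge1$, balancing $s_{j+1}$ gives $\lambda\E[\xi_n(s_j-s_{j+1})]=\E[s_{j+1}-s_{j+2}]$. Summing over $j\ge i$, we get
\begin{equation}\label{eq:tail}
\E[s_{i+1}]=\lambda\E[\xi_ns_i],\qquad\text{and so}\quad \E[s_i]\le\lambda^i,\qquad i\ge1 .
\end{equation}

\emph{The deficit.} The pair $(s,Y)$ lies in the compact space $[0,1]^{\mathbb N}\times\{0,\dots,c\}$. Pass to a subsequence along which it converges in distribution, and denote the limit by $(s,Y)$ again.

Let $g$ be a smooth function of finitely many coordinates of $s$, and let $1\le y\le c$. In the $n$-th system, the drift of $g(s)\1_{\{Y\ge y\}}$, divided by $n$, is
\[
g(s)\Big(\lambda(1-I)^{d_{y-1}}\1_{\{Y=y-1\}}-\mu I\,\1_{\{Y=y\}}\Big)+O(1/n).
\]
Therefore, in the limit, almost surely,
\begin{equation}\label{eq:bd}
\lambda(1-I)^{d_{y-1}}\,\Pp(Y=y-1\mid s)=\mu I\,\Pp(Y=y\mid s).
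\end{equation}
These equations determine the conditional law of $Y$ as a function of $I$, and at $I=\eps$ this law is $\pi$. Put $\xi(I)=(1-I)^{d_c}\,\Pp(Y=c\mid s)$. For $0\le I<1$,
\[
\xi(I)=(1-I)^{d_c}\Bigg[\sum_{y=0}^c\ \prod_{j=y}^{c-1}\frac{\mu I}{\lambda(1-I)^{d_j}}\Bigg]^{-1},
\]
and $\xi$ is continuous at $I=1$. So $\xi$ is nonincreasing, and $\xi(\eps)=\xi^*$.

\emph{The queues.} Let $n\to\infty$ in the drift identity for $g(s)$, and then condition on $s$. This gives $\E[\sum_i\partial_ig(s)\Phi_i(s)]=0$, where
\[
\Phi_1=\lambda-\lambda\xi(I)s_1-s_1+s_2,\qquad \Phi_i=\lambda\xi(I)(s_{i-1}-s_i)-s_i+s_{i+1}\quad(i\ge2).
\]
Let $q=\lambda\xi^*$, $z_i=s_i-\lambda q^{i-1}$, and $\zeta=\lambda(\xi(I)-\xi^*)$. Then
\[
\Phi_1=-(1+q)z_1+z_2-\zeta s_1,\qquad \Phi_i=qz_{i-1}-(1+q)z_i+z_{i+1}+\zeta(s_{i-1}-s_i).
\]
Take $g=\sum_{i\le N}(z_i^2+\eta^2)^{1/2}$, and let $\eta\downarrow0$. By bounded convergence, $\E[\sum_{i\le N}\operatorname{sgn}(z_i)\Phi_i]=0$. The monotonicity of $\xi$ gives $\operatorname{sgn}(z_1)\zeta=|\zeta|$. The sum therefore telescopes:
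\[
\sum_{i\le N}\operatorname{sgn}(z_i)\Phi_i\le-|z_1|-q|z_N|+|z_{N+1}|-|\zeta|s_N .
\]
Hence $\E|z_1|\le\E|z_{N+1}|\le2\lambda^{N+1}$ for all $N$, and $I=\eps$ almost surely.

\emph{Conclusion.} In every subsequential limit, $Y$ is independent of $s$ and has law $\pi$. The servers send exactly $\mu\eps n=\phi\lambda n$ messages per unit time, so the number of messages per job has the stated limit. By \eqref{eq:tail} and induction, $\E[s_i]\to\lambda q^{i-1}$. Finally, $P=\E[\xi_ns_1]=\E[s_2]/\lambda$ and $W=\E[\xi_n\sum_{i\ge1}s_i]=\sum_{i\ge2}\E[s_i]/\lambda$. Their limits follow by dominated convergence.
\end{proof}

\subsection{Choosing the query sizes}

\begin{lemma}\label{lem:schedule}
Fix $\theta>1$. For $\lambda,\delta\in(0,1)$, let $\kappa=(\theta-1)/(4\ell)$. There are integers $c\le\Psi(\lambda,\delta)+C$ and $d_0,\dots,d_{c-1}\ge0$ such that the numbers
\[
r_y=\prod_{j<y}\frac{e^{-\eps d_j/2}}{\theta-2\kappa}
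\]
satisfy $r_c\le\delta/4$ and $2\sum_{y<c}d_yr_y\le\kappa/2$.
\end{lemma}

\begin{proof}
Let $\rho=\max\{\delta,\he\}$ and $L=\log_\theta(1/\rho)$. Since $1/\he\le(e/\eps)^2$, we have $L\le2\ell/\log\theta$, and so $\kappa L\le C$. Also $\theta-2\kappa\ge(\theta+1)/2>1$. It follows that $(\theta-2\kappa)^{-L}\le\rho\,e^{2\kappa L}\le C\rho$.

Let $A=\max\{4,(128/(\theta-1))^2\}$. We can choose an integer $k\le L+C$ with $(\theta-2\kappa)^{-k}\le\rho/A$. Put $c=k+\log^*(\he/\delta)$. Set $d_y=0$ for $y<k$, and define recursively
\[
t_y=\rho/r_y,\qquad d_y=\lceil2\sqrt{t_y}/\eps\rceil,\qquad k\le y<c .
\]
Also let $t_c=\rho/r_c$. Then $t_k\ge A$ and $t_{y+1}\ge t_ye^{\sqrt{t_y}}$.

The numbers $v_y=\sqrt{t_y}/2$ satisfy $v_k\ge1$ and $v_{y+1}\ge v_ye^{v_y}$. Thus $v_c\ge\exp^{(c-k)}(1)\ge\rho/\delta$, which gives $r_c\le\delta/4$. If $c=k$, the sum in the lemma is zero. Otherwise $\rho=\he$, and since $\sqrt{t_y}$ at least doubles at each step,
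\[
2\sum_{y<c}d_yr_y\le\frac{8\he}{\eps}\sum_{y=k}^{c-1}t_y^{-1/2}\le\frac{16}{\ell\sqrt A}\le\frac\kappa2 .\qedhere
\]
\end{proof}

\section{Lower bounds for symmetric policies}\label{sec:lower}

Throughout this section we consider a $(c,\theta)$-policy, and assume that
\begin{equation}\label{eq:standing}
\lambda\ge\lambda_0,\qquad n\ge n_0,\qquad c+1\le\sqrt n,\qquad \eps\ge n^{-1/2},
\end{equation}
where $n_0$ is a large absolute constant. We call a query vector \emph{small} if it has at most $\sqrt n$ entries.

\subsection{Distinguished servers}

We use the following classical fact \cite[Theorem 5.2B]{dm}. Let $n\ge n_0$ and $1\le r\le n/4$, and let $G$ be a subgroup of index less than $\binom nr$ in the symmetric group on $[n]$. Then there is a set $R$ with $|R|<r$ such that $G$ maps $R$ onto itself, and $G$ contains every even permutation that fixes each point of $R$.

The next lemma is a version of the reduction to distinguished servers in \cite{gtz20}.

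\begin{lemma}\label{lem:support}
To each $m\in\cM$ we can assign a set $R(m)$ of at most $c$ servers, with the following properties.
\begin{itemize}
\item[(i)] Given $m$, $|V|$, and $|V\setminus R(m)|$, the set $V\setminus R(m)$ is a uniform subset of $[n]\setminus R(m)$ of that size.
\item[(ii)] If $v$ is small, then $f_2(m,v,q)$ gives the same probability to all servers outside $R(m)\cup v$.
\item[(iii)] If $v$ is small, then $R(f_3(m,v,q,i))\subset R(m)\cup v\cup\{i\}$. Also, $R(g_j(m,i,q))\subset R(m)\cup\{i\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The pairs $(\sigma,\tau)$ that satisfy Assumption \ref{ass:sym} form a group, which projects onto the symmetric group on $[n]$. The pairs with $\tau m=m$ form a subgroup of index at most $|\cM|$. Its projection $G_m$ therefore has index less than $\binom n{c+1}$. Let $R(m)$ be the set associated with $G_m$ by the fact above.

The even permutations of a set with at least three elements act transitively on its subsets of any given size. Since $f_1(m)$ is invariant under $G_m$, this proves (i). Since $f_2(m,v,q)$ is invariant under the elements of $G_m$ that fix each entry of $v$, it also proves (ii).

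For (iii), let $m'=f_3(m,v,q,i)$ and $T=R(m)\cup v\cup\{i\}$, so that $|T|\le2\sqrt n$. An even permutation $\sigma$ that fixes each point of $T$ has a partner $\tau$ with $\tau m=m$. By Assumption \ref{ass:sym}, $\tau m'=m'$. Hence $\sigma\in G_{m'}$, and $\sigma$ maps $R(m')$ onto itself. By transitivity, $R(m')\setminus T$ is either empty or all of $[n]\setminus T$. The latter set has more than $c$ elements, so $R(m')\subset T$. The same argument applies to $g_j$.
\end{proof}

\subsection{Two drift inequalities}

Write $R=R(M)$. For a general policy, we define the \emph{deficit} as
\[
Y=c-\#\{\text{idle servers in }R\}.
\]
Let $d=\E[\,|V|\mid M]$. Then $b=2\E[d]$ is the number of query messages per job, and $\phi=\theta-b$ is the budget left for server messages. Messages from idle servers, including those sent on becoming idle, occur at rate $\lambda nX$, where
\[
X=\frac{\nu(0)I+\beta(0)(s_1-s_2)}{\lambda}.
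\]
The message constraint and Lemma \ref{lem:busy} give
\begin{equation}\label{eq:budget}
\E[X]=\frac{\nu(0)\eps}{\lambda}+\beta(0)(1-P)\le\phi .
\end{equation}

A policy might save its queries for moments when $I$ is unusually large. To handle this, we use a weight that discards such moments. Let $w:[0,1]\to[0,1]$ be $\sqrt n$-Lipschitz and vanish on $[\iota,1]$, and suppose that
\[
\gamma=1-\iota-2/\sqrt n>0 .
\]
We abbreviate $w(I)$ to $w$, and set
\[
p_y=\E[w;\,Y\ge y],\qquad \Lambda=1+\frac{\phi\iota}{\eps}+\frac1\lambda .
\]
Note that $p_{c+1}=0$. By \eqref{eq:budget}, we have $1+X\le\Lambda$ whenever $w>0$.

\begin{lemma}\label{lem:drift}
There is a constant $K$, depending only on $\theta$ and $\lambda_0$, such that with $\cE=K(c+1)^2/\sqrt n$,
\begin{align}
\E[w\gamma^{d};\,Y\ge y-1]&\le\Lambda p_y+P/\gamma+\cE, &&1\le y\le c+1,\label{eq:query}\\
\E[wF_k(X)]&\le\Lambda p_{k+1}+P/\gamma+b\iota+\cE, &&0\le k\le c.\label{eq:pull}
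\end{align}
\end{lemma}

\begin{proof}
\emph{The effect of an arrival.} Consider an arrival in steady state, and let $Y'$ be the deficit just after it. Let $\mathcal S$ be the event that $V$ is small. By Markov's inequality, $\Pp(\mathcal S^c)\le\theta/\sqrt n$.

On $\mathcal S$, let $H$ be the number of idle servers in $V\setminus R$. Let $Z=0$ if $D$ is an idle server of $R\cup V$, and $Z=1$ otherwise. Off $\mathcal S$, set $H=Z=0$. The server $D$ is busy after the arrival, so Lemma \ref{lem:support}(iii) gives
\begin{equation}\label{eq:jump}
Y'\ge Y+1-H-Z\qquad\text{on }\mathcal S .
\end{equation}

Fix a state with $w>0$, so that $I<\iota$. After any $2\sqrt n$ servers are removed, at least $\gamma n$ busy servers remain. Lemma \ref{lem:support}(i) and Jensen's inequality then give
\begin{equation}\label{eq:fail}
\Pp(\mathcal S,\,H=0\mid Q,M)\ge\gamma^d-\Pp(\mathcal S^c\mid M).
\end{equation}
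Lemma \ref{lem:support}(i) also gives $\E[H\mid Q,M]\le dnI/(n-c)\le2d\iota$. If $Z=1$, then $D$ is either a busy server of $R\cup V$, or, by Lemma \ref{lem:support}(ii), a uniform server outside $R\cup V$. In both cases the job waits with conditional probability at least $\gamma$. Therefore
\begin{equation}\label{eq:HZ}
\E[wH]\le b\iota,\qquad \E[wZ]\le P/\gamma .
\end{equation}

\emph{The other events.} By Lemma \ref{lem:support}(iii), the deficit can decrease in only two other ways. One is a message from an idle server, at rate $\lambda nX$. The other is a departure from a server in $R$, at rate at most $c$. Each such event decreases $Y$ by at most one.

\emph{A general inequality.} Let $h(y,x)\in[0,c+1]$ be defined for integers $y$ and $x\ge0$. Suppose that $h$ is nondecreasing and $1$-Lipschitz in $y$, and $(c+1)^2$-Lipschitz in $x$. We use the zero mean drift of $w(I)h(Y,X)$.

The quantities $I$ and $X$ change only at arrivals and departures, whose total rate is at most $2n$. At such an event, $w$ changes by at most $n^{-1/2}$. By \eqref{eq:budget} and \eqref{eq:standing}, $X$ changes by at most $(\nu(0)+1)/(\lambda n)=O(n^{-1/2})$. After the drift is divided by $\lambda n$, these changes contribute $O((c+1)^2/\sqrt n)$. The same bound covers the arrivals in $\mathcal S^c$ and the departures from $R$. Hence
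\begin{equation}\label{eq:general}
\E\big[w\,(h(Y',X)-h(Y,X));\,\mathcal S\big]\le\E\big[wX\,(h(Y,X)-h(Y-1,X))\big]+O\Big(\frac{(c+1)^2}{\sqrt n}\Big),
\end{equation}
where $w$ and $X$ are evaluated before the arrival.

\emph{Proof of \eqref{eq:query}.} Take $h(y',x)=\1_{\{y'\ge y\}}$. By \eqref{eq:jump}, on $\mathcal S$ we have $h(Y',X)\ge\1_{\{Y\ge y-1,\,H=0\}}-Z$. By \eqref{eq:fail} and \eqref{eq:HZ}, the left side of \eqref{eq:general} is thus at least
\[
\E[w\gamma^d;\,Y\ge y-1]-\theta/\sqrt n-P/\gamma-p_y .
\]
The expectation on the right of \eqref{eq:general} is at most $(\Lambda-1)p_y$.

\emph{Proof of \eqref{eq:pull}.} Let $\Delta_j(x)=F_k(x)/F_j(x)$ for $0\le j\le k$, and $\Delta_j=0$ for all other $j$. Take $h(y,x)=\sum_{j<y}\Delta_j(x)$. We have $0\le\Delta_j\le1$. The logarithmic derivative of $1+x+\dots+x^j$ lies in $[0,j]$, so $|\Delta_j'|\le k$. Thus $h$ has the required properties.

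By \eqref{eq:jump}, on $\mathcal S$ we have $h(Y',X)-h(Y,X)\ge\Delta_Y(X)-H-Z$. Moreover,
\[
\Delta_Y(X)-X\Delta_{Y-1}(X)\ge F_k(X)-(1+X)\1_{\{Y\ge k+1\}} .
\]
Indeed, this is an identity when $Y\le k$, and otherwise the left side is at least $-X$. Substituting into \eqref{eq:general} and using \eqref{eq:HZ} proves \eqref{eq:pull}.
\end{proof}

We will combine \eqref{eq:query} with Jensen's inequality, in the following form. For any event $E$ determined by the state,
\begin{equation}\label{eq:jensen}
\E[w\gamma^d;E]\ge p\,\gamma^{\E[wd;E]/p},\qquad\text{where }p=\E[w;E].
\end{equation}
Expressions of this type are read as zero when $p=0$.

\subsection{A lower bound on the memory}

\begin{proposition}\label{prop:lower}
Fix $\theta>1$ and $\lambda_0\in(0,1)$. Let $\lambda\in[\lambda_0,1)$, $\delta\in(0,1)$, and $\Psi=\Psi(\lambda,\delta)$. Suppose that $n\ge n_0$ and
\[
\sqrt n\ge\max\Big\{\frac{(\Psi+2)^2}{\delta},\ \frac8{\lambda_0\eps}\Big\}.
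\]
Then every $(c,\theta)$-policy with $P\le2\delta$ has $c\ge\Psi-C$.
\end{proposition}

\begin{proof}
We may assume that $c\le\Psi$. Then \eqref{eq:standing} holds, and $\cE\le K\delta$. Take
\[
\iota=\eps(1+\lambda/2),\qquad w(x)=(1-x/\iota)^+ .
\]
Then $p_0\ge1-\eps/\iota\ge\lambda/3$, $\gamma\ge\lambda/4$, and $\Lambda\le C$. Also $1-\gamma\le2\eps$, so $\log(1/\gamma)\le8\eps/\lambda$. Put
\[
\rho=\max\{\delta,\he\},\qquad L=\log_\theta(1/\rho),\qquad u=\rho+b\eps .
\]
Lemma \ref{lem:drift} and \eqref{eq:jensen} now give
\begin{align}
p_{y-1}\,e^{-Cu/p_{y-1}}&\le C(p_y+\delta),&&1\le y\le c+1,\label{eq:q2}\\
\E[wF_k(X)]&\le C(p_{k+1}+u),&&0\le k\le c.\label{eq:p2}
\end{align}

\emph{The geometric phase.} We claim that $p_j\ge u/C$ for some $j$ with $L-C\le j\le c$.

Let $\bar X=(\nu(0)I+\beta(0))/\lambda$, so that $X\le\bar X$. By \eqref{eq:budget}, $\E[\bar X]\le t-b$, where $t=\theta+\eps/\lambda+2\delta$. Both $w$ and $F_k(\bar X)$ are nonincreasing functions of $I$, so they are nonnegatively correlated. Using this, and then the convexity of $F_k$ twice, we get
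\[
\E[wF_k(X)]\ge p_0\,\E[F_k(\bar X)]\ge\frac\lambda3F_k(t-b)\ge\frac\lambda3F_k(t)\Big(1+\frac{bk}{2t}\Big).
\]
The last step uses $-F_k'(t)/F_k(t)\ge k/(2t)$, which holds for $t\ge1$.

Next, $F_k(t)\ge(1-1/\theta)\,\theta^{-k}e^{-k(t-\theta)}$. Since $L\le\log_\theta(1/\delta)$ and $L\le2\ell/\log\theta$, we have $L(t-\theta)\le C$. Hence
\begin{equation}\label{eq:geo}
\E[wF_k(X)]\ge\theta^{-k}(1+bk)/C,\qquad 0\le k\le L .
\end{equation}

Let $C_1$ be a large integer, to be chosen. If $L<2C_1+2$, the claim holds with $j=0$, because $u\le1+\theta$. Otherwise let $k=\lfloor L\rfloor-C_1\ge L/2$. The function $x\log(e/x)$ increases on $(0,1]$, so $\rho\log(e/\rho)\ge\he\log(e/\he)\ge\eps$. It follows that $k\rho\ge\eps/C$. Since $\theta^{-k}\ge\theta^{C_1}\rho$, the right side of \eqref{eq:geo} is at least $\theta^{C_1}u/C$, where $C$ does not depend on $C_1$.

If $c<k$, regard the policy as a $(k,\theta)$-policy, so that \eqref{eq:p2} applies in every case. For $C_1$ large enough, \eqref{eq:p2} forces $p_{k+1}\ge u>0$. As $p_{k+1}=0$ for a $(k,\theta)$-policy, we must in fact have $c\ge k+1$. This proves the claim with $j=k+1$.

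\emph{The tower phase.} Apply Lemma \ref{lem:tower} to \eqref{eq:q2}, starting at the index $j$. It gives $\log^*(u/\delta)\le c-j+C$. Since $u\ge\he$ and $j\ge L-C$, we conclude that $c\ge\Psi-C$.
\end{proof}

\section{The optimal tradeoff --- Proofs of Theorems \ref{thm:memory}--\ref{thm:jsq}}\label{sec:proofs}

\subsection{Optimal memory}

\begin{proof}[Proof of Theorem \ref{thm:memory}]
For (i), use the escalating policy with $c$ and $d_0,\dots,d_{c-1}$ from Lemma \ref{lem:schedule}, with $d_c=0$, and with $\phi=\theta-\kappa$. Since $\lambda\le e^{-\eps}$, we have $\pi_y\le r_y$. By Proposition \ref{prop:policy}, the limiting number of messages per job is at most $\theta-\kappa/2$. So this is a $(c,\theta)$-policy for large $n$. Also $\xi^*\le\delta/4$, so its asymptotic delay is less than $\delta$. Increasing $c$ only enlarges the class of policies.

For (ii), suppose that $P^*\le\delta$. Then there are $(c,\theta)$-policies with $P\le2\delta$ for arbitrarily large $n$, and Proposition \ref{prop:lower} applies.
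\end{proof}

\subsection{Optimal message rate}

\begin{proof}[Proof of Theorem \ref{thm:messages}]
Constants depend only on $\lambda$ and $c$, and $\theta$ is large. We use the following elementary inequality: for $j\ge1$ and $T\ge1$,
\begin{equation}\label{eq:iter}
\exp^{(j)}(2T)\ge T\exp^{(j)}(T).
\end{equation}

\emph{Achievability.} Use the escalating policy with $\phi=1$ and $d_0=\lfloor\theta/2\rfloor-2$. With $r_y=\prod_{j<y}\lambda^{d_j}$, let $d_y=\lfloor1/(cr_y)\rfloor$ for $1\le y\le c$. Since $\pi_y\le r_y$, the limiting number of messages per job is at most $1+2d_0+2<\theta$.

We have $1/r_1\ge\lambda^{-\theta/2}/C$, and $1/r_{y+1}\ge\exp(1/(Cr_y))$ for $1\le y\le c$. By induction and \eqref{eq:iter}, $1/r_{c+1}\ge\exp^{(c)}(\lambda^{-\theta/2}/C)$. Since $W^*\le2\xi^*\le2r_{c+1}$, the first inequality of the theorem follows.

\emph{Converse.} By the first part, $P^*<\theta^{-3}$. Fix $\theta$, and take $(c,\theta)$-policies with $n\to\infty$ and $P\to P^*$. Use
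\[
\iota=\eps+1/\theta,\qquad w(x)=1-\min\{1,\theta(x-\eps)^+\}.
\]
For large $n$, we have $\gamma\ge\lambda-2/\theta$, and Lemma \ref{lem:busy}(i) gives $p_0\ge1-2\theta^{-2}$. Also $\Lambda\le C(1+\phi)\le C\lambda^{-\phi/2}$. Let
\[
m_y=\max\{p_y,\ P+\cE\},\qquad b_1=2\E[wd;\,Y\ge1].
\]

We first show that
\begin{equation}\label{eq:first}
(1+b_1)/m_1\le C\lambda^{-\theta/2}.
\end{equation}
This is clear if $p_1\ge\theta^{-2}$, since $b_1\le\theta$. Otherwise $\E[w;Y=0]\ge1-3\theta^{-2}$, while $2\E[wd;Y=0]\le b-b_1$. Apply \eqref{eq:jensen} to the event $\{Y=0\}$, and then \eqref{eq:query} with $y=1$. This gives
\[
\lambda^{(b-b_1)/2}/C\le\E[w\gamma^d;\,Y=0]\le C\lambda^{-\phi/2}m_1 .
\]
Thus $1/m_1\le C\lambda^{-\theta/2}\lambda^{b_1/2}$. Since $(1+b_1)\lambda^{b_1/2}\le C$, we obtain \eqref{eq:first}.

Now let $2\le y\le c+1$. If $m_{y-1}=p_{y-1}$, then \eqref{eq:query} and \eqref{eq:jensen} give $m_{y-1}e^{-Cb_1/m_{y-1}}\le C\theta m_y$. Otherwise $m_y=m_{y-1}$. In both cases,
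\[
\log(1/m_y)\le\log(C\theta)+C(1+b_1)/m_{y-1}.
\]
For $y=2$, this and \eqref{eq:first} give $1/m_2\le\exp(C\lambda^{-\theta/2})$. For $y\ge3$, it gives $\log(1/m_y)\le C\theta/m_{y-1}$. By induction and \eqref{eq:iter},
\[
1/m_y\le\exp^{(y-1)}(C\lambda^{-\theta/2}),\qquad1\le y\le c+1 .
\]
Finally, $m_{c+1}=P+\cE\to P^*$ as $n\to\infty$.
\end{proof}

\subsection{Heavy traffic}

\begin{proof}[Proof of Theorem \ref{thm:ht}]
Take $\phi=\theta$ and all $d_y=0$ in Proposition \ref{prop:policy}. This policy uses exactly $\theta$ messages per job for every $n$, and $\xi^*=F_c(\theta)$. This gives the upper bound.

For the lower bound, take $\iota=\sqrt\eps$ and $w(x)=(1-x/\iota)^+$. Then $\E[1-w]\le\sqrt\eps$. By \eqref{eq:budget} and the convexity and monotonicity of $F_c$,
\[
\E[wF_c(X)]\ge\E[F_c(X)]-\sqrt\eps\ge F_c(\theta)-\sqrt\eps .
\]
Apply \eqref{eq:pull} with $k=c$, and let $n\to\infty$. We obtain
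\[
F_c(\theta)-\sqrt\eps\le\frac{P^*}{1-\sqrt\eps}+\theta\sqrt\eps,
\]
which implies the lower bound.
\end{proof}

\subsection{Exact implementation of JSQ}

\begin{proof}[Proof of Theorem \ref{thm:jsq}]
Let $\kappa=(\theta-1)/(4\ell)$, and define the event
\[
G=\{I>\eps(1-\kappa/(2\theta))\}.
\]
Consider any policy that sends each job to a shortest queue. Apply Lemma \ref{lem:busy}(ii) with $2J\eta=\eps\kappa/(2\theta)$. We have $\eta^2n\ge n^{1-2a}/(CJ^2\log^2n)$. Taking $J$ to be a large constant, we get, for large $n$,
\begin{equation}\label{eq:good}
P\le\Pp(G^c)\le n^{-2}.
\end{equation}

\emph{Part (ii).} By \eqref{eq:good}, it is enough to treat policies with $P\le n^{-1/2}$. Fix $a'\in(a,1/2)$, and let $\delta=n^{-a'}$. Then $\Psi(\lambda,\delta)=O(\log n)$, so Proposition \ref{prop:lower} applies for large $n$. Moreover $\he/\delta\ge\log n$, so $\Psi(\lambda,\delta)\ge\log_\theta(1/\he)+\log^*n-1$.

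\emph{Part (i).} Take $c$ and $d_0,\dots,d_{c-1}$ from Lemma \ref{lem:schedule} with $\delta=n^{-2}$. Then $c\le\log_\theta(1/\he)+\log^*n+C$. Use the escalating policy with $\phi=\theta-\kappa$, with one change: when there are no tokens, the dispatcher queries all servers in random order, and picks the first shortest queue.

This policy is symmetric, and always chooses a shortest queue. It has an invariant distribution, by the Lyapunov function in Section \ref{sec:policyproof}. The servers send $\phi$ messages per job, so it remains to show that queries cost at most $\kappa$ messages per job.

For large $n$, on the event $G$, the idle servers without a token make up a fraction at least
\[
I-c/n\ge\eps(1-\kappa/\theta)\ge\eps/2
\]
of all servers. So on $G$, a positive deficit decreases at rate at least $\lambda n(\theta-2\kappa)$. Also on $G$, a deficit $y<c$ increases at rate at most $\lambda ne^{-\eps d_y/2}$. Balancing the transitions between $y$ and $y+1$, and using \eqref{eq:good}, we get
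\[
(\theta-2\kappa)\,\Pp(Y=y+1,\,G)\le e^{-\eps d_y/2}\,\Pp(Y=y,\,G)+n^{-2}.
\]
By induction, $\Pp(Y=y)\le r_y+(y+1)n^{-2}$. No job causes more than $n$ queries. The number of query messages per job is therefore at most
\[
2\sum_{y<c}d_yr_y+2nr_c+\frac{2(c+1)^2}{n}\le\frac\kappa2+O\Big(\frac{\log^2n}{n}\Big).
\]
This is at most $\kappa$ for large $n$, because $\kappa\ge1/(C\log n)$.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

We determined, up to additive constants, the memory and the number of messages that a symmetric dispatcher needs for a given delay. The tradeoff has two phases. For delays above $\he$, server messages are all that is needed, and the policy of \cite{gtz18} is optimal up to a constant number of identities. For smaller delays, rare large queries make each additional identity worth one more exponential. After about $\log^*n$ such identities, the dispatcher can act as if it saw every queue.

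Some questions remain.
\begin{itemize}
\item[(i)] Our sharp bounds use exponential service times and queue-length information. We do not know how the threshold $\he$ changes when servers know their remaining work.
\item[(ii)] Servers with clocks, as in \cite{bzb}, are outside our framework. It would be interesting to know how much timing can help a dispatcher with logarithmic memory.
\item[(iii)] Theorem \ref{thm:jsq} stops short of the Halfin--Whitt regime $a=1/2$. There, all servers are busy for a positive fraction of the time, and an exact implementation of JSQ must also keep track of busy servers.
\end{itemize}

\appendix
\section{Two elementary lemmas}

The first lemma is the familiar convexity of the M/M/1/$k$ blocking probability in the service rate. We include a short proof.

\begin{lemma}\label{lem:convex}
The function $F_k$ is convex on $[0,\infty)$.
\end{lemma}

\begin{proof}
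Let $G=1/F_k$, so that $F_k''=(2G'^2-GG'')/G^3$. The coefficient of $x^{m-2}$ in the numerator is
\[
\sum_{\substack{i+j=m\\ 0\le i,j\le k}}\Big(3ij-\frac{m(m-1)}2\Big).
\]
Without the restriction $i,j\le k$, the average of $ij$ is $m(m-1)/6$, and the sum is zero. The restriction removes only the smallest values of $ij$. So every coefficient is nonnegative.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $A\ge1$ and $u,\delta>0$. Let $p_j,\dots,p_{c+1}$ be nonnegative, with $p_j\ge u/A$ and $p_{c+1}=0$. Suppose that
\[
p_{y-1}\,e^{-Au/p_{y-1}}\le A(p_y+\delta),\qquad j<y\le c+1 .
\]
Then $\log^*(u/\delta)\le c-j+C$, where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
Let $t_y=u/\max\{p_y,\delta\}$, so that $t_j\le A$ and $t_{c+1}=u/\delta$. If $p_{y-1}\ge\delta$, the hypothesis gives $t_y\le2At_{y-1}e^{At_{y-1}}$. Otherwise $t_y\le u/\delta=t_{y-1}$. In both cases $t_y\le2e^{2At_{y-1}}$.

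Choose $A'>0$ with $e^{A'}\ge4A+A'$, and put $z_y=2At_y+A'$. Then $z_y\le e^{z_{y-1}}$. Hence
\[
\log^*(u/\delta)\le\log^*z_{c+1}\le c+1-j+\log^*(2A^2+A').\qedhere
\]
\end{proof}

\end{document}
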